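\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\def\diff{{\rm d}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}

\title[Exact Orders of Magnitude in a Star Network]{Fluid Limits and Exact Orders of Magnitude in a Star Network with Logarithmic Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper studies a star network whose capacity is split between a central node and $J$ leaves according to the logarithms of their queue lengths. Robert and V\'eber described its fluid behaviour for distinct loads, from the state $(N,0,\ldots,0)$, until the central node empties. The fluid limit is obtained here for all loads, all initial states and all times. In each of its finitely many phases, the exact order of magnitude and the limit law of every queue are then determined, for arbitrary loads when the initial state is $(N,0,\ldots,0)$, and for arbitrary initial states when the loads are generic. The queues of bounded size turn out to multiply the queue of intermediate size by an explicit constant, which corrects the earlier theorem. Equal loads give rise to new regimes, one of which is governed by an obliquely reflected Brownian motion.
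\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}
This paper is concerned with the model of a wireless network introduced by Robert and V\'eber~\cite{RV2}, following their study~\cite{RV1} of two nodes. Each node competes for the channel with a weight equal to the logarithm of its backlog. A queue of size $N^a$ then carries a weight comparable to that of a queue of size $N$. Queues that are invisible on the fluid scale thus affect the fluid limit, and several orders of magnitude coexist.

\subsection*{The Star Network}
Node $0$, the \emph{centre}, interferes with the \emph{leaves} $1,\ldots,J$, and the leaves do not interfere with one another. In state $l\in\N^{J+1}$, every non-empty leaf is served at speed $W(l)$ and the centre at speed $1-W(l)$, where
\begin{equation}\label{W}
W=\frac{S}{S+S_0},\qquad S(l)=\sum_{j=1}^J\log(1+l_j),\qquad S_0(l)=\log(1+l_0),
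\end{equation}
and $W(0)=1$.

\subsection*{Assumptions and Notation}
Node $j$ has Poisson arrivals of rate $\lambda_j>0$ and exponential service requirements of rate $\mu_j>0$. Its load is $\rho_j=\lambda_j/\mu_j$ and its queue length at time $s$ is $L_j(s)$. No relation between the loads is assumed. One writes $\alpha(v)=v/(1-v)$ for $0<v<1$. Convergence of processes on an interval is convergence in distribution for the locally uniform topology.

\subsection*{Scaling analysis}
Let $L^N$ be a sequence of versions of this Markov process with
\begin{equation}\label{init}
\lim_{N\to\infty}L^N(0)/N=\ell\in\R_+^{J+1}.
\end{equation}
There are two problems. The first is to find the limit $x(t)$ of $L^N(Nt)/N$. The second is to find, when $x_j(t)=0$, a normalisation under which $L_j^N(Nt)$ has a non-trivial limit.

\subsection{Earlier results}
For $J=1$, $\rho_1<1/2$ and the initial state $(N,0)$, it is proved in~\cite{RV1} that $L_1^N(Nt)\sim(Nx_0(t))^{\alpha(\rho_1)}$. For general $J$, the closest result is Theorem~5 of~\cite{RV2}; all references are to the arXiv version of that paper. It assumes that $\rho_1<\cdots<\rho_J$ and $L^N(0)=(N,0,\ldots,0)$, and it stops at the time $t_0$ when $x_0$ vanishes. It states that the most loaded leaves grow linearly, that the least loaded ones are $o((\log N)^3)$, and that in between at most one leaf, with index $\kappa$, is of order $N^{\alpha(\rho_\kappa)-(J-\kappa)}$. The case where this exponent is $0$ is left out, and for a leaf with exponent $1$ only the estimate $o(N)$ is given. Other initial states and later times are discussed there without proofs.

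Fluid models of related but different algorithms are studied by Shah and Wischik~\cite{SW}, for maximum weight scheduling with logarithmic weights, and by Ghaderi et al.~\cite{GBW} and Castiel~\cite{Castiel}, for random access.

\subsection{Evolution of the state of the network}
The results are as follows. For the initial state of~\cite{RV2}, they are collected in Theorem~\ref{th:final}.

\medskip
\noindent{\bf The fluid limit.} Under~\eqref{init} alone, $L^N(Nt)/N$ converges on $[0,\infty)$ to an explicit piecewise affine path $x$ with at most $2J+2$ phases (Theorem~\ref{th:fluid}). In a phase where $x\neq0$, the speed $W(L^N(Nt))$ converges to a constant $w$, and the nodes are of three kinds. The \emph{heavy} nodes are those with $x_j>0$. The \emph{light} nodes are the other leaves with $\rho_j<w$. They converge to independent geometric variables $G_j$, and their maxima over time are exactly of order $\log N$ (Theorem~\ref{th:light}). The remaining nodes are called \emph{pivots}.

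\medskip
\noindent{\bf The pivots.} Suppose that the centre and $k$ leaves are heavy and that there are $m$ pivots, and put $a=\alpha(w)-k\in[0,m]$. From the state $(N,0,\ldots,0)$, Theorems~\ref{th:single}, \ref{th:ties} and~\ref{th:refl} give limits under the following normalisations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & smallest pivot & other pivots\\ \hline
$a=0$ & $\log N/\log\log N$ & $\log N/\log\log N$\\
$0<a\leq (m-1)/2$ & $(\log N)^2$ & $(N^a/(\log N)^2)^{1/(m-1)}$\\
$(m-1)/2<a<m/2$ & $N^{a-(m-1)/2}$ & $\sqrt N$\\
$m/2\leq a<m$ & $N^{a/m}$ & $N^{a/m}$\\
$a=m$ & $N\log\log N/\log N$ & $N\log\log N/\log N$
\end{tabular}
\end{center}
In particular, leaves with identical parameters can have different orders of magnitude at a given time, so the assumption of distinct loads is a real restriction.

\medskip
\noindent{\em A correction.} In cases (2b) and (3) of Theorem~5 of~\cite{RV2}, node $\kappa$ is the only pivot. Theorem~\ref{th:single} confirms the exponent found there, and gives
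\[
\lim_{N\to\infty}\frac{L_\kappa^N(Nt)}{N^{\alpha(\rho_\kappa)-(J-\kappa)}}
=\exp\Big(-\sum_{i=1}^{\kappa-1}\E\log(1+G_i)\Big)\frac{x_0(t)^{\alpha(\rho_\kappa)}}{x_{\kappa+1}(t)\cdots x_J(t)}.
\]
The limits stated in~\cite{RV2} lack the exponential factor, and in case (2b) also the power of $x_0$. A bounded contribution to $S$ does not change the fluid limit, but it does multiply the equilibrium level of the pivot by a constant. For $J=1$ the formula agrees with~\cite{RV1}. Moreover, after $t_0$ and as long as $k\geq1$ leaves are heavy, the centre is of order $N^{k\alpha(\rho_0)}$, rather than $o((\log N)^3)$ as indicated in Section~4 of~\cite{RV2}.

\medskip
\noindent{\em Scope.} Call the loads \emph{generic} if the numbers $1-\rho_0,\rho_1,\ldots,\rho_J,\frac12,\frac23,\ldots,\frac{J}{J+1}$ are distinct. For generic loads, every queue is described in every phase, for every $\ell$. For other loads and a general initial state, the pivots are not treated in all cases, and $\ell$ does not always determine their size. For example, if $J=1$, $\rho_1=1/2$ and $L^N(0)=(N,\lfloor N/\sqrt{\log N}\rfloor)$, the leaf has drift $O(\log\log N/\log N)$ and stays equivalent to its initial value during the first phase. At the instants separating two phases, only the fluid limit is obtained.

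\subsection*{Technical difficulties}
The proofs in~\cite{RV2} follow the network through the time scale $(N^t,0<t<1)$. This is avoided here by looking at record times of the cumulative service, at which all the lightly loaded leaves are nearly empty. That the product of the queue lengths is pinned was discovered in~\cite[Proposition~5]{RV2}. To find the value of this product, the light nodes must be averaged with precision $o(1/\log N)$. This is done with a perturbed test function, a classical device; see Kurtz~\cite{Kurtz}, and Castiel et al.~\cite{CBMSW} for its use in random access. The hardest regime is $0<a\leq(m-1)/2$. The large pivots are then confined by the rare visits of the smallest one to $0$, and the sharp exponential rate of these visits is needed.

\subsection*{Outline of the paper}
Section~\ref{sec:model} contains the basic estimates. The fluid limit and the light nodes are treated in Section~\ref{sec:fluid}, and the pivots in Sections~\ref{sec:pivots} and~\ref{sec:refl}. Section~\ref{sec:final} returns to the initial state $(N,0,\ldots,0)$. No result of~\cite{RV1,RV2} is used in the proofs.

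\section{The Stochastic Model}\label{sec:model}
From now on $n=\log N$, and the superscript $N$ is usually dropped. The letters $C$ and $c$ denote positive constants independent of $N$, ``w.h.p.'' means with probability tending to $1$, and $O_\P$, $o_\P$ refer to tightness and to convergence in probability. One writes $F(u,s]=F(s)-F(u)$ and $W(s)=W(L(s))$. The generator of $L$ is $\Omega$.

The process is built from independent Poisson processes. Node $j$ has arrivals at rate $\lambda_j$ and potential departures at rate $\mu_j$, the latter with uniform marks in $[0,1]$. A potential departure is effective at a non-empty leaf if its mark is below $W$, and at the centre if its mark is above $W$. Put
\[
V_j=\frac{L_j}{\mu_j},\qquad U(s)=\int_0^sW(u)\,\diff u,\qquad I_j(s)=\int_0^sW(u)\ind{L_j(u)=0}\,\diff u.
\]
Since $W=1$ when $L_0=0$,
\begin{equation}\label{SDE}
\begin{cases}
V_0(s)=V_0(0)-(1-\rho_0)s+U(s)+M_0(s),\\
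V_j(s)=V_j(0)+\rho_js-U(s)+I_j(s)+M_j(s),&1\leq j\leq J.
\end{cases}
\end{equation}
The $M_j$ are orthogonal martingales, and $\sup_{u\leq s}|M_j(u)|=O_\P(\sqrt s)$ by Doob's inequality. For a leaf, $\mu_j\langle M_j\rangle(s)=\rho_js+U(s)-I_j(s)$, so that
\begin{equation}\label{bracket}
\mu_j\langle M_j\rangle(u,s]=2\rho_j(s-u)+M_j(u,s]-V_j(u,s].
\end{equation}
Let $p,q$ be leaves with $\rho_p\leq\rho_q$. Applying~\eqref{SDE} from the last zero of $L_p$ in $[s_0,s]$, or from $s_0$ if there is none, gives
\begin{equation}\label{spread}
V_p(s)-V_q(s)\leq V_p(s_0)+\frac1{\mu_p}+2\sup_{s_0\leq u\leq s}\big|(M_p-M_q)(s_0,u]\big|.
\end{equation}
Finally, in a non-zero state and for $0<v<1$,
\begin{equation}\label{Wv}
W-v=(1-v)\,\frac{S-\alpha(v)S_0}{S+S_0}.
\end{equation}

\begin{proposition}\label{drift}
Let $f=f_N$ be a function whose increments along the transitions of $L$ are bounded uniformly in $N$. Let $X=f(L)$, with martingale part $M$, and let $T>0$ and $\theta=\theta_N\in(0,1]$. W.h.p., the following hold for all $0\leq u\leq s\leq NT$.
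\begin{enumerate}
\item[(a)] $|M(u,s]|\leq\theta(s-u)+Cn/\theta$.
\item[(b)] If $y\geq-\infty$ and $\Omega f(L)\leq-2\theta$ at all times in $(u,s)$ at which $X>y$, then
\[
X(s)\leq\max\big(y,\,X(u)-\theta(s-u)\big)+Cn/\theta.
\]
\end{enumerate}
For a deterministic $s$, both statements hold for all $u\leq s$ with $Cn$ replaced by a random variable which is tight uniformly in $N$, $s$ and $\theta$.
\end{proposition}
\begin{proof}
The jumps and their rates are bounded, so $\exp(\eta M(s)-C\eta^2s)$ is a supermartingale for $|\eta|\leq1$. Taking $\eta=\pm c\theta$, one gets for fixed $u$
\begin{equation}\label{maxineq}
\P\big(\exists s\geq u:\ |M(u,s]|\geq\theta(s-u)+y\big)\leq2e^{-c\theta y}.
\end{equation}
A union bound over the integers $u\leq NT$, with $y=2n/(c\theta)$, gives (a).

For deterministic $s$, apply~\eqref{maxineq} at $u_i=(s-i/\theta^2)^+$, $i\geq1$, with $\theta/4$ and $(y+i/4)/\theta$ in place of $\theta$ and $y$. Outside an event of probability $Ce^{-cy}$, for $u_i\leq u<u_{i-1}$,
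\[
|M(u,s]|\leq|M(u_i,u]|+|M(u_i,s]|\leq(i+2y)/\theta\leq\theta(s-u)+(1+2y)/\theta.
\]
In both cases, (b) follows by applying (a) from the last time in $[u,s]$ at which $X\leq y$, or from $u$ if there is none.
\end{proof}

\begin{lemma}[Record times]\label{record}
Fix $v\in(0,1)$ and $T>0$. W.h.p., the following holds for all $s\geq0$ and $y>0$. If
\[
\tau=\inf\{u\geq s:\ U(s,u]-v(u-s)=y\}\leq NT,
\]
then $W(\tau-)\geq v$, and $L_i(\tau-)\leq Cn$ for every leaf $i$ with $\rho_i<v$ and $V_i(s)\leq y$.
\end{lemma}
\begin{proof}
One has $U(u,\tau]\geq v(\tau-u)$ for $s\leq u\leq\tau$, whence $W(\tau-)\geq v$. If $L_i$ vanishes in $[s,\tau]$, let $u$ be its last zero. Then
\[
V_i(\tau)\leq1/\mu_i-(v-\rho_i)(\tau-u)+M_i(u,\tau].
\]
Otherwise the same bound holds with $u=s$, because $V_i(s)\leq y$. Proposition~\ref{drift}(a) concludes the proof.
\end{proof}

\section{Fluid limits}\label{sec:fluid}
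For $x\in\R_+^{J+1}$, let $\widehat w(x)$ be the solution $v\in(0,1)$ of
\begin{equation}\label{what}
\#\{j\geq1: x_j>0\text{ or }\rho_j>v\}\leq\alpha(v)\leq\#\{j\geq1: x_j>0\text{ or }\rho_j\geq v\}.
\end{equation}
It exists and is unique, since $\alpha$ increases continuously from $0$ to $\infty$ and the two counts are the right and left limits of a non-increasing step function equal to $J$ near $0$. Set
\[
w(x)=\begin{cases}\widehat w(x)&\text{if }x_0>0,\\ \max(\widehat w(x),1-\rho_0)&\text{if }x_0=0.\end{cases}
\]
The path $(x(t))$ starts from $\ell$ as
\begin{equation}\label{path}
x_0(t)=\ell_0+\mu_0(\rho_0-1+w(\ell))t,\qquad x_j(t)=\big(\ell_j+\mu_j(\rho_j-w(\ell))t\big)^+,\quad j\geq1.
\end{equation}
When a positive coordinate first reaches $0$, the construction is restarted from the current point, and so on. The open intervals between restarts are the \emph{phases}. In a given phase, $w$ denotes the value of $w(\cdot)$ at its starting point.

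During a phase, each $x_j$ is either positive, and the node is heavy, or identically zero. Let $\cH$ be the set of heavy \emph{leaves}, $\cL$ the set of the other leaves with $\rho_j<w$, and $\cP$ the set of nodes that are neither heavy nor in $\cL$. Put $k=|\cH|$ and $m=|\cP|$. A leaf in $\cP$ has load $w$, and $0\in\cP$ implies $w=1-\rho_0$.

\begin{lemma}\label{phases}
There are at most $2J+2$ phases. In each of them $k\leq\alpha(w)$, and $\alpha(w)\leq k+m$ if the centre is heavy. If $\ell_0>0$, then in every phase in which the centre is not heavy, $\cP=\{0\}$ and $k<\alpha(w)$.
\end{lemma}
\begin{proof}
Consider a phase leading from $x$ to $x'$. Its heavy leaves are those with $x_j>0$ or $\rho_j>w$, and $w\geq\widehat w(x)$, with equality if the centre is heavy. The bounds on $\alpha(w)$ thus follow from~\eqref{what}.

For $v>w$, the right-hand count in~\eqref{what} at $x'$ is at most $k<\alpha(v)$. Hence $\widehat w(x')\leq w$. If $x_0'=0$, then $w\leq1-\rho_0$, so $w(x')=1-\rho_0$ and the centre stays at $0$. The successive values of $w$ are therefore non-increasing until a phase ends with $x_0=0$, and equal to $1-\rho_0$ afterwards. In each of these two periods a leaf empties at most once, which bounds the number of phases.

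If $\ell_0>0$, let $w'<1-\rho_0$ be the value in the phase at the end of which the centre empties. Leaves with $\rho_j\geq1-\rho_0$ grow in that phase and remain heavy afterwards. No new leaf becomes heavy later, so $k\leq\alpha(w')<\alpha(1-\rho_0)$.
\end{proof}

\begin{theorem}[Fluid Limit]\label{th:fluid}
Under~\eqref{init}, $(L^N(Nt)/N)$ converges to $(x(t))$ on $[0,\infty)$. The process $(U(Nt)/N)$ converges to the continuous function vanishing at $0$ with slope $w$ in each phase.
\end{theorem}

The ergodicity in the next statement is asserted in~\cite{RV2}. It is deduced here from Theorem~\ref{th:fluid} by the standard fluid argument, see Dai~\cite{Dai}.

\begin{corollary}\label{stable}
If $\rho_0+\max_{j\geq1}\rho_j<1$, then $L$ is positive recurrent and $x$ is absorbed at $0$ in finite time. For any later $t$, the law of $L^N(Nt)$ converges to the invariant distribution.
\end{corollary}

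\begin{theorem}[Light Nodes]\label{th:light}
In any phase where $x\neq0$, the process $(W(Nt))$ converges to the constant $w$. For $t$ in this phase, $(L_i^N(Nt),i\in\cL)$ converges in distribution to independent variables $G_i$ with $\P(G_i\geq y)=(\rho_i/w)^y$, $y\in\N$. For $t'<t''$ in this phase and $i\in\cL$,
\[
\lim_{N\to\infty}\frac1{\log N}\max_{t'\leq t\leq t''}L_i^N(Nt)=\frac1{\log(w/\rho_i)}\quad\text{in probability.}
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{th:fluid}}
The argument only uses that~\eqref{init} holds in probability, so by induction it suffices to treat the first phase. Let $w=w(\ell)$, let $T$ belong to this phase, and let $\eps>0$. On $[0,NT]$, w.h.p., all queues are at most $CN$ and all the $M_j$ are $o(N)$.

Let $w<v<1$, and suppose that $U(s)-vs$ first reaches $\eps N$ at a time $\tau\leq NT$. By~\eqref{SDE} and~\eqref{path},
\[
V_0(\tau)\geq Nx_0(\tau/N)/\mu_0+\eps N-o(N)\geq\eps N/2.
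\]
By Lemma~\ref{record}, $W(\tau-)\geq v$ and the leaves with $\ell_j=0$ and $\rho_j\leq w$ are $O(n)$ at time $\tau-$. There are at most $\alpha(w)$ other leaves. Thus $S/S_0\leq\alpha(w)+o(1)$ at time $\tau-$, a contradiction. Hence, w.h.p., $U(s)\leq vs+\eps N$ on $[0,NT]$.

For the lower bound, if $w>\widehat w(\ell)$, then $\ell_0=0$ and $w=1-\rho_0$, and $V_0\geq0$ gives $U(s)\geq ws-o(N)$. If $w=\widehat w(\ell)$, let $0<v<w$ and suppose that $U(s)-vs$ first reaches $-\eps N$ at a time $\tau\leq NT$. Then $W(\tau-)\leq v$. On the other hand, each leaf with $\ell_j>0$ or $\rho_j\geq w$ satisfies
\[
V_j(\tau)\geq V_j(0)+(\rho_j-w)\tau+\eps N-o(N)\geq\eps N/2.
\]
There are at least $\alpha(w)$ such leaves, so $S/S_0\geq\alpha(w)-o(1)$ at time $\tau-$, again a contradiction.

Therefore $U(Nt)/N\to wt$ uniformly on $[0,T]$, and up to the end of the phase since $U$ is Lipschitz. For a leaf, $V_j$ is the Skorokhod reflection at $0$ of $V_j(0)+\rho_js-U(s)+M_j(s)$. The continuity of the reflection map and~\eqref{SDE} give~\eqref{path}.\qed

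\subsection{Proof of Corollary~\ref{stable}}
While $x\neq0$, the function $x_0/\mu_0+\max_{j\geq1}x_j/\mu_j$ has slope at most $\rho_0+\max_{j\geq1}\rho_j-1$. This is clear if a leaf is heavy. If none is, then $m\geq1$ by Lemma~\ref{phases}, so $w$ is the load of a leaf. Also $w(0)=1-\rho_0$, so $0$ is absorbing. Hence, for some $T$, $x(T)=0$ whenever $|\ell|=1$.

By Theorem~\ref{th:fluid}, compactness and uniform integrability, $\E_l|L(T|l|)|\leq|l|/2$ for $l$ outside a finite set. By iteration, the mean hitting time of this set from $l$ is at most $2T|l|$, so the irreducible process $L$ is positive recurrent. If $x(t')=0$, then $|L(Nt')|=o_\P(N)$ and the finite set is reached after a further time $o_\P(N)$. Convergence to equilibrium gives the last assertion.\qed

\subsection{Proof of Theorem~\ref{th:light}}
Take $t_1<t_2<t_3<T$ in the phase, and $\eps>0$ such that $w\pm2\eps\in(0,1)$ and $\rho_i<w-2\eps$ for all $i\in\cL$. Apply Lemma~\ref{record} with $s=Nt_1$, $v=w-\eps$ and $y=\eps N(t_2-t_1)/2$. By Theorem~\ref{th:fluid}, w.h.p. this yields a time $\tau\in[Nt_1,Nt_2]$ at which $W(\tau-)\geq w-\eps$ and the light nodes are $O(n)$.

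Let $\sigma$ be the first time from $\tau$ on at which $W<w-2\eps$. By Proposition~\ref{drift}(b), the light nodes are $O(n)$ on $[\tau,\sigma\wedge NT]$. Suppose that $\sigma\leq NT$, and let $u$ be the last time in $[\tau,\sigma]$ with $W(u-)\geq w-\eps$. On $(u,\sigma)$ one has $W<w-\eps$. Proposition~\ref{drift} then shows that, between $u-$ and $\sigma$, a leaf in $\cP$ decreases by at most $Cn$, and the centre, if it is in $\cP$, increases by at most $Cn$. The logarithms of the heavy nodes vary by $O(1)$. Since $\log(1+l+y)\leq\log(1+l)+\log(1+y)$,
\[
S(\sigma)\geq S(u-)-C\log n,\qquad S_0(\sigma)\leq S_0(u-)+C\log n.
\]
Some node is heavy, so $S+S_0\geq n-C$. Then~\eqref{Wv} gives $W(\sigma)\geq w-\eps-o(1)$, which is impossible. Thus, w.h.p., $W\geq w-2\eps$ and the light nodes are $O(n)$ on $[Nt_2,NT]$.

By Theorem~\ref{th:fluid}, w.h.p. $W\leq w+\eps$ at some time in $[Nt_2,Nt_3]$. Suppose that $W(\sigma)>w+2\eps$ at a later time $\sigma\leq NT$, and let $u\leq\sigma$ be the last time with $W(u-)\leq w+\eps$. Between $u-$ and $\sigma$, a leaf in $\cP$ increases by at most $Cn$, and a centre in $\cP$ decreases by at most $Cn$. The two displayed inequalities now hold with $S$ and $S_0$ exchanged, which gives a contradiction. The convergence of $W$ is proved.

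On $[Nt_3,NT]$, w.h.p., a light node $i$ therefore lies between two $M/M/1$ queues driven by its own Poisson processes, with service rates $\mu_i(w+2\eps)$ and $\mu_i(w-2\eps)$ and initial values $0$ and $\lceil Cn\rceil$. These pairs are independent for distinct $i$, and they couple with their stationary versions in time $o_\P(N)$. An $M/M/1$ queue with load $\varrho<1$ has a geometric invariant law of parameter $\varrho$, and its hitting time of level $y$, multiplied by $\varrho^y$, has an exponential limit law \cite[Chapter~5]{Robert}. Its maximum over a time of order $N$ is thus equivalent to $n/\log(1/\varrho)$. It remains to let $\eps$ tend to $0$.\qed

\section{The pivots}\label{sec:pivots}
Consider a phase with $x\neq0$ and $m\geq1$, and put
\[
\alpha=\alpha(w),\qquad\nu=\frac{(1-w)^2}{w},\qquad\chi=\sum_{i\in\cL}\E\log(1+G_i).
\]
Two situations are studied. By Lemma~\ref{phases}, they are the only ones when $\ell_0>0$ or the loads are generic.
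\begin{enumerate}
\item[(A)] The centre is heavy. Set $a=\alpha-k$ and $\Phi(t)=e^{-\chi}x_0(t)^{\alpha}\big/\prod_{j\in\cH}x_j(t)$.
\item[(B)] $\cP=\{0\}$. Set $a=k/\alpha$ and $\Phi(t)=\big(e^{\chi}\prod_{j\in\cH}x_j(t)\big)^{1/\alpha}$.
\end{enumerate}
In both cases $0\leq a\leq m$. For generic loads, $m=1$ and $0<a<1$.

\begin{theorem}[A Single Pivot]\label{th:single}
If $\cP=\{p\}$ and $0<a<1$, then $(L_p^N(Nt)/N^a)$ converges to $(\Phi(t))$ on the phase.
\end{theorem}

Say that \emph{Condition} (E) holds if the phase is the first one, the centre is heavy, and $L_p^N(0)=0$ for all $p\in\cP$. Let $B_p$, $p\in\cP$, be independent centred Brownian motions starting at $0$, with variances $2w/\mu_p$ per unit of time.

\begin{theorem}[Critical and Equal Loads]\label{th:ties}
Suppose that the centre is heavy.
\begin{enumerate}
\item If $a=0$, then for each $t$ in the phase, the variables $L_p^N(Nt)\log\log N/\log N$, $p\in\cP$, converge in distribution to independent exponential variables of rate $m\nu$.
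\item If \emph{(E)} holds and $a=m$, then on the phase, for $p\in\cP$,
\[
\lim_{N\to\infty}\Big(\frac{\log N}{N\log\log N}L_p^N(Nt)\Big)=\big(m\mu_p(1-w)^2t\big).
\]
\item If \emph{(E)} holds and $m\geq2$, the following convergences hold on the phase, jointly in $p\in\cP$.
\begin{enumerate}
\item If $m/2<a<m$, then $L_p^N(Nt)/N^{a/m}\to\mu_p\big(\Phi(t)/\prod_{q\in\cP}\mu_q\big)^{1/m}$.
\item If $a=m/2$, then $L_p^N(Nt)/\sqrt N\to\mu_p(B_p(t)-\beta(t))$, where $\beta(t)$ is the solution smaller than $\min_qB_q(t)$ of $\prod_{q\in\cP}\mu_q(B_q(t)-\beta)=\Phi(t)$.
\item If $(m-1)/2<a<m/2$, then
\[
L_p^N(Nt)/\sqrt N\to Y_p(t)=\mu_p\big(B_p(t)-\min_qB_q(t)\big).
\]
Jointly with this, for each fixed $t$,
\[
\frac{\min_{p\in\cP}L_p^N(Nt)}{N^{a-(m-1)/2}}\to\frac{\Phi(t)}{\prod_{p:Y_p(t)>0}Y_p(t)}.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}
The remaining range $0<a\leq(m-1)/2$ is the subject of Section~\ref{sec:refl}.

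\subsection{Averaging of the light nodes}
Fix a compact interval in the phase. By Theorems~\ref{th:fluid} and~\ref{th:light}, there are $C$ and $\delta_N\to0$ such that, w.h.p., for all $t$ in this interval the state $l=L(Nt)$ satisfies
\[
\Big|\frac{l_j}{Nx_j(t)}-1\Big|\leq\delta_N\ \text{ for heavy }j,\qquad l_i\leq Cn\ \text{ for }i\in\cL,\qquad|W(l)-w|\leq\delta_N.
\]
Such a state is called \emph{regular} at time $t$. For it, define
\[
z=\log\frac{\prod_{p\in\cP}(1+l_p)}{N^a\Phi(t)}.
\]
Its value for $l=L(s)$ and $t=s/N$ is written $z(s)$.

\begin{lemma}\label{corrector}
For $p\in\cP$ there is a function $X_p$ of the state such that $X_p-V_p$ depends only on the light nodes and has jumps $O(\log n/n)$, and such that, uniformly over regular states,
\[
z=o(n),\qquad X_p-V_p=O(\log n),\qquad W-w=O\big((|z|+\log n)/n\big),
\]
\begin{equation}\label{gen}
\Omega X_p=-\frac{c_0}{n}\Big(z+o(1)+O(z^2/n)\Big)+W\ind{l_p=0}.
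\end{equation}
In case \emph{(A)}, $c_0=(1-w)^2$. In case \emph{(B)}, $c_0=w^2/k$ and the last term is absent.
\end{lemma}
\begin{proof}
For $i\in\cL$ and $y\in\N$, let $\varphi_i(y)=\log(1+y)-\E\log(1+G_i)$ and
\[
d_i(y)=-\frac1{\mu_iw}\sum_{q\geq0}\Big(\frac{\rho_i}{w}\Big)^q\varphi_i(y+q).
\]
Then $d_i(0)=0$, $|d_i(y)|\leq C\log(2+y)$ and $\lambda_id_i(y+1)-\mu_iw\,d_i(y)=\varphi_i(y)$. Put
\[
\xi=\sum_{i\in\cL}\varphi_i(l_i),\qquad h=\frac1n\sum_{i\in\cL}\ \sum_{1\leq y\leq l_i\wedge n^2}d_i(y).
\]
The jumps of $h$ are $O(\log n/n)$. In a regular state, $\xi$ and $h$ are $O(\log n)$, and
\begin{equation}\label{Omegah}
n\,\Omega h=\xi+O(|W-w|\log n).
\end{equation}

In case (A), the definition of $\Phi$ gives
\[
S-\alpha S_0=z+\xi+o(1),\qquad S+S_0=\frac{n}{1-w}+z+O(\log n).
\]
By~\eqref{Wv} and $|W-w|\leq\delta_N$, one has $z=o(n)$, and then
\[
W-w=\frac{(1-w)^2}{n}\Big(z+\xi+o(1)+O(z^2/n)\Big).
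\]
The error term in~\eqref{Omegah} is thus $o(1)+O(z^2/n)$. As $\Omega V_p=w-W+W\ind{l_p=0}$, the function $X_p=V_p+(1-w)^2h$ satisfies~\eqref{gen}.

In case (B), $S-\alpha S_0=-\alpha z+\xi+o(1)$ and $S+S_0=kn/w+z+O(\log n)$. Since $\Omega V_0=W-w$, the same computation applies to $X_0=V_0-w(1-w)h/k$.
\end{proof}

\begin{proposition}\label{product}
Suppose that $0<a<m$, and that $m=1$ or \emph{(E)} holds. For $\eps>0$ and a compact interval in the phase, there is $C$ such that, with $\Delta=Cn^2$, w.h.p. for all $t$ in this interval,
\begin{equation}\label{prod}
\begin{split}
\prod_{p\in\cP}\big(1+(L_p(Nt)-\Delta)^+\big)&\leq e^{\eps}N^a\Phi(t),\\
\prod_{p\in\cP}\big(1+L_p(Nt)+\Delta\big)&\geq e^{-\eps}N^a\Phi(t).
\end{split}
\end{equation}
In particular, $|z|\leq C\log n$ there. For a fixed $t$, \eqref{prod} holds w.h.p. with $\Delta=n^{3/2}$.
\end{proposition}
\begin{proof}
Work on a slightly larger interval. Since $z=o(n)$, the smallest pivot is at most $N^{a/m+o(1)}$. If $m\geq2$, then~\eqref{spread} with $s_0=0$ bounds the differences $V_p-V_q$ by $O_\P(\sqrt N)$. So, for some $\delta>0$, w.h.p. all pivots stay below $N^{1-\delta}$.

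Let $s=Nt$. The first inequality is trivial if $z(s)\leq\eps/2$. Suppose that $z>\eps/2$ on $(u,s]$. By~\eqref{gen}, $\Omega X_p\leq-c/n$ on this interval whenever $X_p>C\log n$, and Proposition~\ref{drift}(b) gives
\begin{equation}\label{down}
L_p(s)\leq\big(L_p(u)-c(s-u)/n\big)^++Cn^2,\qquad p\in\cP.
\end{equation}
Some pivot exceeds $cN^{a/m}$ at time $s$, so $s-u\leq CnN^{1-\delta}=o(N)$. One can therefore take $u$ minimal. Then $z\leq\eps/2$ at $u$ or at $u-$, and $\Phi(u/N)\sim\Phi(t)$. The first inequality follows from~\eqref{down}.

If $z<-\eps/2$ on $(u,s]$, then $\Omega X_p\geq c/n$, so $L_p(s)\geq L_p(u)+c(s-u)/n-Cn^2$. Again $s-u=o(N)$, and the second inequality follows in the same way.

The bound on $z$ holds because a shift by $\Delta$ changes $\log(1+L_p)$ by at most $\log(1+\Delta)$. For fixed $t$, the last assertion of Proposition~\ref{drift} replaces $Cn^2$ by $O_\P(n)$.
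\end{proof}

Theorem~\ref{th:single} is the case $m=1$ of~\eqref{prod}, since $\Delta=o(N^a)$.

\subsection{Proof of Theorem~\ref{th:ties}}
The martingale central limit theorem is used in the following form \cite[Theorem~7.1.4]{EK}: orthogonal martingales whose jumps tend uniformly to $0$, and whose brackets converge in probability to deterministic linear functions, converge to independent Brownian motions. By L\'evy's characterisation, these are Brownian motions for the filtration of any joint limit with other adapted processes.

\begin{proof}[Proof of (1)]
Put $R=n/\log n$, fix $r>0$ and let $s_0=Nt-rR^2$. Here $z=\sum_p\log(1+L_p)+O(1)$, so the pivots are at most $N^{o(1)}$. If $X_p>R$, then $z\geq(\log n)/2$ and $\Omega X_p\leq-c/R$. Apply Proposition~\ref{drift}(b) at the deterministic time $s_0$, from a time $Nt'$ with $t'<t$. It shows that $V_p(s_0)/R$ is asymptotically tight, uniformly in $r$.

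For $0\leq u\leq r$, let $Y_p^N(u)=V_p(s_0+R^2u)/R$. On this time window $X_p-V_p=o(R)$, and its martingale part has a bounded bracket. By~\eqref{gen}, $Y_p^N$ is the reflection at $0$ of
\[
Y_p^N(0)+\frac{M_p(s_0,s_0+R^2u]}{R}-\Theta^N(u)+o_\P(1),\qquad\frac{\diff\Theta^N}{\diff u}=(1-w)^2\,\frac{z+o(1+|z|)}{\log n},
\]
with $\Theta^N(0)=0$. Since $z\geq-C$, the variables $\sup_uY_p^N(u)$ are tight. Hence $z\leq(m+o_\P(1))\log n$, and $\Theta^N$ is w.h.p. uniformly Lipschitz. By~\eqref{bracket}, the martingale term converges to $B_p$.

In any limit point, $Y_p$ is thus the reflection of $Y_p(0)+B_p-\Theta$, with $\Theta$ Lipschitz. When all the $Y_p^N$ are bounded away from $0$, $z/\log n$ tends to $m$. So $\Theta'=m(1-w)^2$ wherever all the $Y_p$ are positive, which is almost everywhere by the occupation times formula. Given their initial values, the $Y_p$ are therefore independent reflected Brownian motions with drift $-m(1-w)^2$ and variance $2w/\mu_p$. Their invariant laws are exponential with rates $m\nu\mu_p$. As the initial values are tight uniformly in $r$, letting $r\to\infty$ concludes the proof.
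\end{proof}

\begin{proof}[Proof of (2)]
Let $T$ be in the phase. W.h.p., if $s\leq NT$ and $V_p(s)>N/n$, then all the $k+m=\alpha$ leaves in $\cH\cup\cP$ exceed $cN/n$ at time $s$. This follows from Theorem~\ref{th:fluid} for those with $\ell_j>0$, and from~\eqref{spread} for the others. As $S_0\leq n+C$, Relation~\eqref{Wv} gives $w-W\leq C\log n/n$ at such times. Hence, by~\eqref{SDE},
\begin{equation}\label{critup}
V_p(s)\leq2N/n+Cs\log n/n,\qquad s\leq NT.
\end{equation}
Fix $\eps>0$. On $[\eps N,NT]$, \eqref{critup} implies $z\leq-(m-o(1))\log n$. The martingale part of $X_p$ is $O_\P(\sqrt N)$, so~\eqref{gen} shows that w.h.p. $V_p\geq N/n$ on $[2\eps N,NT]$ for all $p\in\cP$. On this interval, consequently, $z\sim-m\log n$ and $\Omega X_p\sim m(1-w)^2\log n/n$. Integrate from $2\eps N$, use~\eqref{critup} at that time, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of (3)]
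By~\eqref{spread}, the differences $V_p-V_q$ are $O_\P(\sqrt N)$. Since $a>(m-1)/2$, the second inequality of~\eqref{prod} forces all pivots to exceed $N^\delta$ on $[\eps N,NT]$ w.h.p., for some $\delta>0$ and any $\eps<T$ in the phase. Then~\eqref{prod} yields
\begin{equation}\label{prodlim}
\lim_{N\to\infty}\Big(N^{-a}\prod_{p\in\cP}L_p(Nt)\Big)=(\Phi(t)).
\end{equation}
Moreover the $I_p$ are constant on $[\eps N,NT]$. By~\eqref{SDE}, and~\eqref{spread} at time $\eps N$, one has $V_p-V_q=M_p-M_q+O_\P(\sqrt{\eps N})$ on this interval, uniformly in $\eps$. Using~\eqref{bracket} and letting $\eps\to0$, one finds that the processes $((V_p-V_q)(Nt)/\sqrt N)$ converge jointly to $(B_p-B_q)$.

A vector with positive coordinates is a continuous function of the differences and the product of its coordinates. After division by $N^{a/m}$, this gives (a) and (b). In case (c), the smallest pivot is $O(N^{a/m})=o(\sqrt N)$, which gives the first limit. For fixed $t$, almost surely exactly one $Y_p(t)$ vanishes, and the second limit follows from~\eqref{prodlim}.
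\end{proof}

\section{The reflected regime}\label{sec:refl}
In this section, (E) holds and $0<a\leq(m-1)/2$. The indices $p,q$ range over $\cP$. Fix $t$ in the phase and put
\[
b=\frac{a}{(m-1)\nu},\qquad R=\Big(\frac{N^a\Phi(t)}{bn^2}\Big)^{1/(m-1)},
\]
so that $R=o(\sqrt N)$ and $\log R\sim\nu bn$. For $d\in\R^{\cP}$, let
\[
P_p(d)=\prod_{q\neq p}\mu_q(d_q-d_p)^+,\qquad\cD=\{d:P_p(d)\leq1\text{ for all }p\}.
\]
Given a continuous path $Z$ with $Z(0)\in\cD$, the \emph{Skorokhod problem} asks for a continuous $K$ with non-decreasing coordinates and $K(0)=0$, such that $D=Z+K$ stays in $\cD$ and $K_p$ increases only when $P_p(D)=1$. By Lemma~\ref{skor} below it has a unique solution. The problem is invariant under translations along $(1,\ldots,1)$. Thus, for $Z=Z(0)+B$,
\[
Y(u)=\big(\mu_p(D_p(u)-\min_qD_q(u)),\ p\in\cP\big)
\]
is a Markov process.

\begin{theorem}\label{th:refl}
The process $Y$ has a unique invariant distribution. If $Y^*$ has this distribution, then almost surely exactly one of its coordinates is $0$, and
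\[
\lim_{N\to\infty}\bigg(\Big(\frac{L_p^N(Nt)}{R}\Big)_{p\in\cP},\ \frac{\min_pL_p^N(Nt)}{(\log N)^2}\bigg)=\bigg(Y^*,\ \frac{b}{\prod_{p:Y_p^*>0}Y_p^*}\bigg)
\]
in distribution.
\end{theorem}
If $\cP=\{1,2\}$, then $D_1-D_2$ is a Brownian motion reflected in $[-1/\mu_2,1/\mu_1]$. In this case $Y^*=(\mu_1\zeta^+,\mu_2(-\zeta)^+)$, with $\zeta$ uniform on this interval.

\subsection{The limiting process}
Oblique reflection in smooth domains is classical, see Lions and Sznitman~\cite{LS}. The domain $\cD$ is unbounded, and a direct argument is given. The \emph{spread} of $d$ is $\max_pd_p-\min_pd_p$.

\begin{lemma}\label{skor}
On any interval $[0,r]$, the Skorokhod problem has a unique solution, which depends continuously on $Z$. Moreover, let $Z^N\to Z$ uniformly, and let $K^N$ be continuous with non-decreasing coordinates and $K^N(0)=0$. Suppose that $D^N=Z^N+K^N$ has bounded spread and that, for all $p$ and $\eps>0$,
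\begin{equation}\label{approx}
\limsup_{N\to\infty}\sup_{[0,r]}P_p(D^N)\leq1,\qquad\lim_{N\to\infty}\int_0^r\ind{P_p(D^N)\leq1-\eps}\,\diff K_p^N=0.
\end{equation}
Then $K^N\to K$ uniformly.
\end{lemma}
\begin{proof}
On a set of bounded spread the $P_p$ are Lipschitz. Since $P_pP_q=0$ for $p\neq q$, the sets $\{P_p\geq1/2\}$ are at positive distances from one another there. The constraint $P_p(d)\leq1$ reads $d_p\geq\omega_p(d)$, where $\omega_p$ depends only on the other coordinates. It is monotone and commutes with translations along $(1,\ldots,1)$, hence it is $1$-Lipschitz for the supremum norm.

From a time when $P_p(D)=1$ until the next time another $P_q(D)$ equals $1$, only $K_p$ can increase, and it must be the one-dimensional Skorokhod regulator of $D_p-\omega_p(D)$. This determines $K$ step by step. The spread remains bounded, as in~\eqref{spread}, because $K_p$ increases only when $D_p$ is the smallest coordinate. During each completed step $D$ moves by at least a fixed distance, while the oscillation of $K_p$ is at most twice that of $Z$. So there are finitely many steps, and existence and uniqueness follow.

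Now assume~\eqref{approx}. Suppose that, along a subsequence, $\sum_pK_p^N$ increases by a small fixed amount $\eta$ on intervals whose lengths tend to $0$. On such an interval $D^N$ meets at most one set $\{P_p\geq1/2\}$, so the $K_q^N$, $q\neq p$, increase by $o(1)$. Once $K_p^N$ has increased by $\eta/2$, each $D_q^N-D_p^N$ has decreased by at least $\eta/3$. From then on $P_p(D^N)\leq1-c\eta$, and~\eqref{approx} forbids the rest of the increase. Hence $(K^N)$ is equicontinuous. By~\eqref{approx}, each of its limit points solves the Skorokhod problem for $Z$. Continuity in $Z$ is a special case.
\end{proof}

\begin{lemma}\label{ergodic}
Let $Q$ be the transition kernel of $Y$ at time $1$, and let $(\pi_r,r\in\N)$ be a tight sequence of laws with $\pi_r=\pi_{r+1}Q$. Then $\pi_0$ is the unique invariant distribution of $Y$, and under it exactly one coordinate vanishes.
\end{lemma}
\begin{proof}
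The set $\cD$ is star-shaped with respect to its interior point $0$. For $d\in\cD$, the input $Z(u)=(1-2u)d$ thus gives $D(1/2)=0$. By Lemma~\ref{skor} and the full support of Wiener measure, the probability that $D(1/2)$ lies in a small open ball around $0$ is positive and lower semicontinuous in $d$. Near $0$, $D$ is a free Brownian motion. Consequently, for every compact set $F$ of states there are $c>0$ and a probability $\varpi$ such that $Q(y,\cdot)\geq c\varpi$ for $y\in F$.

Let $(\pi_r')$ be another sequence as in the statement, and choose $F$ of mass at least $1-\eps$ for all $\pi_r$ and $\pi_r'$. The mass $\delta_r$ of $(\pi_r-\pi_r')^+$ satisfies $\delta_r\leq\delta_{r+1}-c(\delta_{r+1}-\eps)$. By iteration $\delta_r\leq\eps$, so the two sequences coincide. Taking $\pi_r'=\pi_{r+1}$ shows that $\pi_0Q=\pi_0$, and taking a constant sequence shows that no other law is $Q$-invariant. As $Q$ commutes with the semigroup, $\pi_0$ is invariant for $Y$. Finally, $D_p-D_q$ spends zero time at $0$ by the occupation times formula.
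\end{proof}

\subsection{Idleness of the smallest pivot}
Let $\cS$ be the set of states which are regular at the fixed time $t$ and satisfy $|z|\leq C\log n$, where $z$ is now computed with $\Phi(t)$. Put $s_1=Nt-N^{3/4}R^{1/2}$, so that
\[
R\sqrt N\ll Nt-s_1\ll N.
\]
For suitable $C$ and $\delta_N$, Proposition~\ref{product} shows that w.h.p. $L$ stays in $\cS$ on $[s_1,Nt]$. In $\cS$ one has $\min_pl_p\leq N^{a/m+o(1)}=o(R)$ and, for each $p$,
\begin{equation}\label{zPi}
z=\log\frac{(1+l_p)\Pi_p}{bn^2},\qquad\text{where }\Pi_p=\prod_{q\neq p}\frac{1+l_q}{R}.
\end{equation}
The next lemma shows that the idleness of node $p$ has a sharp threshold at $\Pi_p=1$.

\begin{lemma}\label{idle}
Fix $p$, $\eps\in(0,1)$ and $\delta,A>0$. The following hold uniformly in the initial state.
\begin{enumerate}
\item[(a)] For some $\eps'>0$ and all large $N$,
\[
\P\big(L\in\cS\cap\{\Pi_p\leq1-\eps\}\text{ on }[0,n^5],\ L_p(n^5)=0\big)\leq R^{-1-\eps'}.
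\]
\item[(b)] $\P\big(L\in\cS\cap\{\Pi_p\geq1+\eps\}\text{ on }[0,\delta R^2],\ I_p(\delta R^2)\leq AR\big)$ tends to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=\mu_pX_p=l_p+O(\log n)$. Consider a state of $\cS$ with $l_p\geq1$, and sum over the transitions from it, $y$ denoting the jump of $\Lambda$. Since $\lambda_p=\mu_pw$, Lemma~\ref{corrector} gives
\[
\sum\text{rate}\cdot y=-\frac{\lambda_p\nu}{n}(z+o(1)),\qquad\sum\text{rate}\cdot y^2=2\lambda_p+O(\log n/n).
\]
If $l_p=0$, the same is true after adding a fictitious jump $y=-1$ of rate $\mu_pW$. By Taylor's formula, uniformly in $\cS$ and in $0\leq g\leq3\log n$,
\begin{equation}\label{tilt}
\sum\text{rate}\cdot(e^{-\nu gy/n}-1)=\frac{\lambda_p\nu^2}{n^2}\,g\,(z+g+o(1))-\mu_pW(e^{\nu g/n}-1)\ind{l_p=0}.
\end{equation}
Below, $g$ is the value at $\Lambda/n^2$ of a non-increasing function $g(\cdot)\geq0$ on $\R$, and
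\[
\phi(y)=\nu n\int_{y/n^2}^\infty g(v)\,\diff v.
\]
The function $\phi$ is convex, and $-\nu g/n$ is a subgradient at $\Lambda$. Note that $\int_0^{b'}\log(b'/v)\,\diff v=b'$.

\medskip
(a) Take $b<b'<b/(1-\eps)$. Let $g(v)=\min(\Gamma,\log^+(b'/v))$ for $v>0$ and $g(v)=\Gamma$ for $v\leq0$, where the constant $\Gamma$ is so large that $b''=\int_0^\infty g>b$. Choose $\eta>0$ with $b''-\eta b'>b$, and let $f=e^{\phi(\Lambda)}$.

As $g$ is Lipschitz, $\phi''=O(n^{-3})$, so $\Omega f/f$ equals~\eqref{tilt} up to $O(n^{-3})$. In $\cS\cap\{\Pi_p\leq1-\eps\}$, Relation~\eqref{zPi} shows that
\[
z+g\leq\log\big((1-\eps)b'/b\big)+o(1)\leq-c\qquad\text{whenever }g>0.
\]
Thus $\Omega f\leq-n^{-3}f$ if $g\geq\eta$. If $g<\eta$, then $\Omega f\leq f\leq e^{\nu\eta b'n}$. In all cases,
\[
\Omega f\leq-n^{-3}f+2e^{\nu\eta b'n}.
\]
Let $\sigma$ be the exit time of this set, on which $f\leq e^{Cn}$. Dynkin's formula for $e^{s/n^3}f(L(s))$ gives
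\[
\E\big(f(L(n^5))\ind{\sigma>n^5}\big)\leq e^{Cn-n^2}+2n^3e^{\nu\eta b'n}.
\]
When $l_p=0$, one has $f=e^{\nu(b''+o(1))n}$. Markov's inequality and $\log R\sim\nu bn$ prove (a).

\medskip
(b) Take $b/(1+\eps)<b'<b$. Let $g(v)=\log^+(b'/v)$ for $v>1/n$ and $g(v)=3\log n$ for $v\leq1/n$, and let $f=e^{\phi(\Lambda)}-\Lambda$. In $\cS\cap\{\Pi_p\geq1+\eps\}$, Relation~\eqref{zPi} gives $l_p\leq n^C$ and $z+g\geq2\eta$ for some fixed $\eta>0$. Also $\phi(\Lambda)\leq\nu(b'+o(1))n$. So $e^{\phi(\Lambda)}\leq R^{1-\eps'}$ for some $\eps'\in(0,1)$, and $|f|\leq R$, in this set and one jump away from it.

By convexity, $\Omega e^{\phi(\Lambda)}$ is at least $e^{\phi(\Lambda)}$ times~\eqref{tilt}. Hence
\[
\Omega f\geq\frac{c\,g}{n^2}\,e^{\phi(\Lambda)}+\frac{\lambda_p\nu}{n}(z+o(1))-CR^{1-\eps'}W\ind{l_p=0}.
\]
If $g\leq\eta$, then $z\geq\eta$. If $g>\eta$, then $\phi(\Lambda)\geq cn$ and the first term dominates the second. In all cases,
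\[
\Omega f\geq n^{-2}-CR^{1-\eps'}W\ind{l_p=0}.
\]
Let $\sigma$ be the minimum of $\delta R^2$, the exit time of the set, and the first time $I_p$ exceeds $AR$. Dynkin's formula gives $\E(\sigma)\leq n^2(2R+CAR^{2-\eps'})=o(R^2)$, which proves (b).
\end{proof}

\begin{lemma}\label{tight}
One has
\[
\lim_{A\to\infty}\ \sup_{r\geq0}\ \limsup_{N\to\infty}\P\Big(\max_pV_p(Nt-rR^2)>AR\Big)=0.
\]
\end{lemma}
\begin{proof}
Let $I=\sum_pI_p$. The first step is to find $c_1>0$ such that, for large $N$ and any initial state,
\begin{equation}\label{block}
\P\big(I(R^2)\geq R\text{, or }L\notin\cS\text{ at some time in }[0,R^2]\big)\geq c_1.
\end{equation}
Let $p$ minimise $V_p(0)$, and write $M_p=M'+M''$, where $M'$ is the compensated arrival process of node $p$ divided by $\mu_p$. Conditionally on $M'$, the processes $M''$ and $M_q$, $q\neq p$, are still martingales, with brackets at most $CR^2$ on $[0,R^2]$. With conditional probability at least $1/2$, they are thus all bounded by $C_1R$ on this interval. For any fixed $A$, Donsker's theorem shows that $M'\leq-(A+2C_1)R$ on $[R^2/2,R^2]$ with probability bounded below. When both events occur and $I(R^2)<R$, Relation~\eqref{SDE} gives
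\[
V_q\geq V_q-V_p\geq(A-1)R\quad\text{on }[R^2/2,R^2],\qquad q\neq p.
\]
For large $A$ this implies $\Pi_p\geq2$ there, and~\eqref{block} follows from Lemma~\ref{idle}(b).

Let $s=Nt-rR^2$, and cut $[s_1,s]$ into blocks of length $R^2$, starting from $s$. By~\eqref{block} and the Markov property, the indicators of the corresponding events dominate independent Bernoulli variables of mean $c_1$. By the law of large numbers, on the event that $L$ stays in $\cS$,
\begin{equation}\label{Ilow}
I(u,s]\geq\frac{c_1(s-u)}{2R}-O_\P(R)\qquad\text{for all }u\in[s_1,s].
\end{equation}
Here and below, the term $O_\P(R)$ does not depend on $u$, and its tail bound does not depend on $r$.

Consider $\psi=\big(R^2+\sum_{p<q}(V_p-V_q)^2\big)^{1/2}$. Its gradient is bounded, its Hessian is $O(1/\psi)$, and $\sum_p\partial_p\psi=0$, so the common drift $w-W$ of the $V_p$ cancels. If $V_p=0$ and $\psi\geq2R$, then $\partial_p\psi=-\sum_qV_q/\psi\leq-c_2$ for some $c_2>0$. Hence, for a large constant $A$,
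\[
\Omega\psi\leq\frac{c_1c_2}{8R}-c_2\sum_pW\ind{l_p=0}\qquad\text{when }\psi\geq AR.
\]
Let $u$ be the last time in $[s_1,s]$ at which $\psi\leq AR$, or $s_1$ if there is none. By~\eqref{Ilow} and Proposition~\ref{drift}(a) at the deterministic time $s$, with $\theta=c_1c_2/(8R)$,
\[
\psi(s)\leq\psi(u)-\frac{c_1c_2(s-u)}{4R}+O_\P(R).
\]
Now $\psi(s_1)=O_\P(\sqrt N)$ by~\eqref{spread}, whereas $(s-s_1)/R\gg\sqrt N$. So w.h.p. $u>s_1$, and $\psi(s)=O_\P(R)$. Since $\min_pV_p=o(R)$ in $\cS$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{th:refl}}
By Lemma~\ref{tight}, every subsequence has a further subsequence along which, for each $r\in\N$, the law of $(L_p(Nt-rR^2)/R)_p$ converges to some $\pi_r$. The sequence $(\pi_r)$ is tight. Fix $r\geq1$, let $s_0=Nt-rR^2$, and put, for $0\leq u\leq r$,
\[
Z_p^N(u)=\frac{V_p(s_0)+M_p(s_0,s_0+R^2u]}{R},\qquad K_p^N(u)=\frac{I_p(s_0,s_0+R^2u]}{R}.
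\]
By~\eqref{SDE}, $D^N=Z^N+K^N$ differs from $(V_p(s_0+R^2u)/R)_p$ by a multiple of $(1,\ldots,1)$. By~\eqref{spread}, the supremum of its spread is tight. As $\min_pV_p=o(R)$, uniformly on this time window,
\[
V_p/R=D_p^N-\min_qD_q^N+o_\P(1),\qquad\Pi_p=P_p(D^N)+o_\P(1).
\]
By~\eqref{bracket}, $Z^N$ converges to $Z(0)+B$, with $B$ independent of $Z(0)$. It remains to check that~\eqref{approx} holds in probability. The estimates just made are also valid on the longer window obtained with $r+1$ in place of $r$, which takes care of times near $s_0$.

W.h.p., no interval of length $n^5$ in $[0,Nt]$ contains more than $Cn^5$ jumps. So, when $P_p(D^N)\leq1-\eps$, one has $\Pi_p\leq1-\eps/2$ during the preceding $n^5$ units of time. By Lemma~\ref{idle}(a) and Fubini's theorem, the integral in~\eqref{approx} is w.h.p. bounded by a variable of mean at most $R^{-1}\cdot rR^2\cdot R^{-1-\eps'}$, which tends to $0$.

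On an interval where $P_p(D^N)>0$, the other pivots are non-empty. Only $K_p^N$ can then increase, and its increment is bounded in terms of the spread of $D^N$ and the oscillation of $Z^N$, so it is tight. Apply Lemma~\ref{idle}(b) to the intervals of a grid of mesh $\delta$. It shows that, w.h.p., every interval of length $2\delta$ contains a time at which $P_p(D^N)\leq1+2\eps$. Consider the last such time before a given $u$. Since an increase of $K_p^N$ can only lower $P_p$,
\[
\sup_uP_p(D^N(u))\leq1+2\eps+O_\P(1)\sup_{|u-u'|\leq3\delta}|Z^N(u)-Z^N(u')|.
\]
Letting $N\to\infty$ and then $\delta,\eps\to0$ gives the first condition of~\eqref{approx}.

By Skorokhod's representation theorem and Lemma~\ref{skor}, $(L_p(s_0+R^2u)/R)_p$ converges to the process $Y$ with initial law $\pi_r$. Thus $\pi_{r-1}=\pi_rQ$. Lemma~\ref{ergodic} identifies $\pi_0$ and gives the convergence to $Y^*$.

Finally, $m-1$ coordinates of $Y^*$ are positive and $N^a\Phi(t)=bn^2R^{m-1}$. Relation~\eqref{prod} with $\Delta=n^{3/2}$ then gives the limit of the smallest pivot.\qed

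\section{The initial state $(N,0,\ldots,0)$}\label{sec:final}
The last theorem puts the results together in the setting of~\cite{RV2}. Number the leaves so that $\rho_1\leq\cdots\leq\rho_J$, and let
\[
w_*=\max_{1\leq j\leq J}\min\Big(\rho_j,\frac{J-j+1}{J-j+2}\Big),\qquad t_0=\frac1{\mu_0(1-\rho_0-w_*)^+}\in(0,\infty].
\]

\begin{theorem}[All Loads and All Phases]\label{th:final}
If $L^N(0)=(N,0,\ldots,0)$, then $(L^N(Nt)/N)$ converges on $[0,\infty)$ to
\begin{align*}
x_0(t)&=\big(1+\mu_0(\rho_0+w_*-1)t\big)^+,\\
x_j(t)&=\mu_j\big((\rho_j-w_*)^+\min(t,t_0)+(\rho_j+\rho_0-1)(t-t_0)^+\big)^+,\qquad j\geq1.
\end{align*}
The nodes with $x_j(t)=0$ behave as follows.
\begin{enumerate}
\item On $(0,t_0)$, the leaves with $\rho_j<w_*$ are described by Theorem~\ref{th:light} with $w=w_*$. Those with $\rho_j=w_*$ are described by Theorems~\ref{th:single}, \ref{th:ties} and~\ref{th:refl}, with
\[
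m=\#\{j\geq1:\rho_j=w_*\},\qquad a=\alpha(w_*)-\#\{j\geq1:\rho_j>w_*\}.
\]
\item In a phase after $t_0$ with $k\geq1$ heavy leaves, all the other leaves are described by Theorem~\ref{th:light} with $w=1-\rho_0$. Moreover $k\alpha(\rho_0)<1$, and
\[
\lim_{N\to\infty}\Big(\frac{L_0^N(Nt)}{N^{k\alpha(\rho_0)}}\Big)=\bigg(\Big(e^{\chi}\prod_{j\in\cH}x_j(t)\Big)^{\alpha(\rho_0)}\bigg).
\]
\item If there is a phase in which $x=0$, then $L$ is positive recurrent and, for $t$ in this phase, the law of $L^N(Nt)$ converges to the invariant distribution.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\ell=(1,0,\ldots,0)$, the solution of~\eqref{what} is the largest $v$ with $\alpha(v)\leq\#\{j\geq1:\rho_j\geq v\}$, which is $w_*$. The first phase is $(0,t_0)$ and satisfies (E). By Lemma~\ref{phases}, all later phases have $w=1-\rho_0$, $\cP=\{0\}$ and $k<\alpha(w)=1/\alpha(\rho_0)$. Theorem~\ref{th:fluid} gives the fluid limit, and the theorems quoted give (1) and (2). In case (3) all leaves are light, so $\rho_0+\rho_J<1$ and Corollary~\ref{stable} applies.
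\end{proof}

\end{document}
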